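\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Strictly nef divisors and cscK metrics]{Strictly nef divisors and constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension at least two, and $L$ a strictly nef $\mathbb{Q}$-divisor which is not ample.
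We prove that $X$ carries a K\"ahler metric of constant scalar curvature as soon as $L$ is ample on the proper subvarieties of $X$, a condition which is automatic on surfaces.
More generally, we define a numerical stability condition for nef classes, and show that if $L$ is stable and the adjoint classes $K_X+tL$ of Serrano's conjecture are ample, then they contain such metrics for all large $t$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties are complex, and subvarieties are closed and irreducible.
A divisor class $L$ on a projective variety is \textit{strictly nef} if it has positive degree on every curve.
Such a class may fail to be ample, and the main conjecture on the subject says that the canonical divisor repairs this failure.

\begin{conjecture}(\cite{Ser95})\label{conj_serrano}
If $L$ is a strictly nef $\mathbb{Q}$-divisor on a smooth projective variety $X$, then $K_X+tL$ is ample for $t\gg1$.
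\end{conjecture}

Serrano proved this for surfaces.
Campana, Chen and Peternell \cite{CCP08} proved it for threefolds outside the Calabi-Yau case, and Zhong \cite{Zho21} carried their result over to threefolds with mild singularities.
When $K_X$ is pseudo-effective, it follows in every dimension from the generalised abundance theorem of the recent preprint \cite{OAI26}.

Conjecture \ref{conj_serrano} leaves aside the question of what is special about a variety which carries a strictly nef, non-ample divisor.
The first example, due to Mumford, suggests an answer.
It is the tautological class on $\mathbb{P}(W)$, where $W$ is a sufficiently general stable bundle of rank $2$ and degree $0$ on a curve of genus $\ge2$ (cf.~\cite[Chapter I, \S10]{Har70}).
By the theorem of Narasimhan and Seshadri \cite{NS65}, $W$ is unitary flat.
So $\mathbb{P}(W)$ has K\"ahler metrics of constant scalar curvature (\textit{cscK metrics} for short), and for ruled surfaces over such a curve this property is equivalent to the polystability of the bundle (cf.~\cite{BB88}, \cite{AT06}).
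Other examples, such as Nagata's on blow-ups of the plane \cite{Nag59}, do not come from a flat bundle.

\begin{question}\label{ques_csck}
Does a strictly nef, non-ample divisor force the existence of a cscK metric?
Can one find it in the classes $K_X+tL$ of Conjecture \ref{conj_serrano}?
\end{question}

For surfaces the answer is always yes, and one may approach $L$ from any direction.

\begin{proposition}\label{main_surface}
Let $X$ be a smooth projective surface, and $L$ a strictly nef $\mathbb{Q}$-divisor which is not ample.
For every K\"ahler class $A$, the class $A+tL$ contains a cscK metric for all $t\gg1$.
\end{proposition}

In higher dimension some restriction is needed, since one can multiply an example by an arbitrary polarised manifold.
Any strictly nef, non-ample divisor has a minimal subvariety on which it is not ample, and our first main result treats this minimal situation in every dimension.
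It makes no assumption on $K_X$ and does not depend on Conjecture \ref{conj_serrano}.

\begin{theorem}\label{main_minimal}
Let $X$ be a smooth projective variety of dimension $n\ge2$, and $L$ a $\mathbb{Q}$-divisor which is ample on every proper subvariety but not on $X$.
Then $X$ admits cscK metrics, in ample classes arbitrarily close to $L$.
If $K_X\cdot L^{n-1}\neq0$, then $K_X+tL$ is ample and contains a cscK metric for all $t\gg1$.
\end{theorem}

The hypothesis survives finite pull-back.
So we obtain cscK metrics on branched covers, with no condition on the branch divisor.

\begin{corollary}\label{coro_cover}
Let $Z$ be a projective variety of dimension $\ge2$ with a line bundle which is ample on every proper subvariety but not on $Z$.
Then every smooth projective variety with a finite surjective morphism to $Z$ admits a cscK metric.
\end{corollary}

Behind Theorem \ref{main_minimal} is a stability condition.
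Let $L\in N^1(X)_{\mathbb{R}}$ be nef, and write $\nu$ for the numerical dimension.
The \textit{defect} of a subvariety $V\subseteq X$ is
$$\df_L(V):=\dim V-\nu(L|_V).$$
We call $L$ \textit{stable} (resp.~\textit{semistable}) if $\df_L(V)<\df_L(X)$ (resp.~$\le$) for every subvariety $V\neq X$, points included.
In particular, a stable class is not big.
The divisors in Theorem \ref{main_minimal} are the stable ones with $\nu(L)=n-1$.
At the other end, every strictly nef class with $\nu(L)=1$ is stable (cf.~Lemma \ref{lem_stable_basic}).
Our second main result is a metric refinement of Conjecture \ref{conj_serrano}.

\begin{theorem}(see Theorem \ref{thm_general} for a more general form)\label{main_stable}
Let $X$ be a smooth projective variety of dimension $n\ge2$, and $L\in N^1(X)_{\mathbb{R}}$ a stable nef class such that $K_X+t_0L$ is ample for some $t_0$.
Then for all $t\gg1$, the Mabuchi functional of the class $K_X+tL$ is coercive, and this class contains a K\"ahler metric of constant negative scalar curvature.
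\end{theorem}

The class $L=0$ is stable, and in that case the existence statement is the theorem of Aubin and Yau.
For rational $L$ and $t$, coercivity implies that $(X,K_X+tL)$ is uniformly K-stable (cf.~\cite{BHJ19}).

\begin{corollary}\label{coro_nu1}
Let $X$ be a smooth projective variety of dimension $n\ge2$ such that either $n\le3$ or $K_X$ is pseudo-effective.
Let $L$ be a strictly nef $\mathbb{Q}$-divisor which is stable, for instance one with $\nu(L)=1$.
Then $K_X+tL$ contains a cscK metric for all $t\gg1$.
\end{corollary}

Theorem \ref{main_stable} also applies to irrational classes.
By \cite{CP90}, every point on the boundary of the nef cone satisfies an equation $D^{\dim V}\cdot V=0$.
Our last result concerns the case where an open piece of the boundary is cut out by $V=X$.

\begin{theorem}\label{main_round}
Let $X$ be a smooth projective variety of dimension $n\ge2$.
Suppose that the real polynomial $D\mapsto D^n$ on $N^1(X)_{\mathbb{R}}$ is irreducible, and vanishes on a non-empty open subset of the boundary of the nef cone.
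Then $X$ admits a cscK metric.
\end{theorem}

We do not prove Conjecture \ref{conj_serrano} here; its conclusion is a hypothesis of Theorem \ref{main_stable}.
Also, stability cannot be weakened to semistability there, and Question \ref{ques_csck} has a negative answer in full generality (cf.~Example \ref{ex_semistable}).

The analytic framework is known.
Combining Tian's $\alpha$-invariant with the $J$-equation goes back to \cite{Che00}, \cite{SW08}, \cite{LSY15} and \cite{Der16}, and we rely on the existence theorems of Chen-Cheng \cite{CC21} and G.~Chen \cite{Che21}.
The closest earlier results give cscK metrics near a nef canonical class (cf.~\cite{JSS19}, \cite{SD22}, \cite{Son20}) and in adiabatic classes of fibrations (cf.~\cite{Fin04}); see also \cite{SD20} for the $J$-functional near the boundary of the K\"ahler cone.
What we add is the stability condition and two consequences of it.
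As a K\"ahler class tends to $L$, its $\alpha$-invariant tends to infinity (Section \ref{sec_lelong}).
Along the ray $K_X+tL$, the slope of a subvariety exceeds that of $X$ by a bounded amount, although the slope of $X$ itself tends to infinity (Section \ref{sec_slope}).
The first point rests on Demailly's self-intersection inequality, which Verbitsky \cite{Ver09} used in a similar way for nef classes on hyperk\"ahler manifolds.

\section{Preliminaries}\label{sec_prelim}
From now on, $X$ is a smooth projective variety of dimension $n\ge2$.
We regard $N^1(X)_{\mathbb{R}}$ as a subspace of $H^{1,1}(X,\mathbb{R})$, and put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$.
So $dd^c\log|z_1|^2$ has Lelong number $1$ along $\{z_1=0\}$.

Let $L$ be nef, $A$ ample, and $V$ a subvariety of dimension $p$.
Then $\nu(L|_V)$ is the largest $k\le p$ with $L^k\cdot A^{p-k}\cdot V>0$.
Since $bA-L$ is nef for large $b$, this number is positive for all $0\le k\le\nu(L|_V)$.

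\begin{lemma}\label{lem_stable_basic}
Let $L\in N^1(X)_{\mathbb{R}}$ be nef.
\begin{enumerate}
\item $L$ is stable with $\df_L(X)=1$ if and only if $L$ is ample on every proper subvariety but not on $X$.
\item If $L$ is strictly nef and $\nu(L)=1$, then $L$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Nakai-Moishezon criterion for real classes \cite{CP90}, $L|_V$ is ample if and only if all subvarieties of $V$ have defect $0$.
This gives the ``only if'' part of (1).
Conversely, the same criterion gives $L^n=0$, while restriction to a hyperplane section gives $L^{n-1}\cdot A>0$.
So $\df_L(X)=1$, and proper subvarieties have defect $0$.

In (2), $\df_L(X)=n-1>0$.
If $\dim V=p\ge1$, then $L\cdot A^{p-1}\cdot V>0$ by strict nefness, and so $\df_L(V)\le p-1$.
\end{proof}

For a closed positive $(1,1)$-current $T$ and $c>0$, the set $E_c(T)$ of points where the Lelong number is at least $c$ is a proper analytic subset of $X$, by Siu's theorem.
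We need the case of Demailly's self-intersection inequality in which the first $q$ jumping values vanish.

\begin{theorem}(\cite[Theorem 1.7]{Dem92})\label{thm_demailly}
Let $T$ be a closed positive $(1,1)$-current on $X$ with a non-zero Lelong number.
Among the irreducible components of all the sets $E_c(T)$, $c>0$, let $Z$ be one of the smallest codimension $q$.
Let $\lambda>0$ be the generic Lelong number of $T$ along $Z$.
Then the class $\{T\}^q-\lambda^q[Z]$ contains a closed positive current.
\end{theorem}

Let $\Omega$ be a K\"ahler class and $\omega\in\Omega$ a K\"ahler form.
For a smooth function $\varphi$ with $\omega_\varphi:=\omega+dd^c\varphi>0$, put
$$\Ent(\varphi):=\frac1{\Omega^n}\int_X\log\frac{\omega_\varphi^n}{\omega^n}\,\omega_\varphi^n.$$
For a closed real $(1,1)$-form $\chi$, define $\mathcal{J}_\chi$ by $\mathcal{J}_\chi(0)=0$ and
$$d\mathcal{J}_\chi|_\varphi(\dot\varphi)=\frac n{\Omega^n}\int_X\dot\varphi\Big(\chi\wedge\omega_\varphi^{n-1}-\frac{[\chi]\cdot\Omega^{n-1}}{\Omega^n}\,\omega_\varphi^n\Big).$$
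This functional is linear in $\chi$, and it is bounded if $\chi$ is $dd^c$-exact.
Moreover, $\mathcal{J}_\omega=I-J$ in terms of Aubin's functionals, so that $0\le J/n\le\mathcal{J}_\omega\le I$.
The Mabuchi functional is $\mathcal{M}=\Ent+\mathcal{J}_{-\Ric\omega}$ (cf.~\cite{Che00}).
It is \textit{coercive} if $\mathcal{M}-\delta\mathcal{J}_\omega$ is bounded below for some $\delta>0$.

\begin{theorem}(\cite{CC21})\label{thm_cc}
If the Mabuchi functional of $\Omega$ is coercive, then $\Omega$ contains a cscK metric.
\end{theorem}

\begin{theorem}(\cite[Theorem 1.1]{Che21})\label{thm_gchen}
Let $\chi$ be a K\"ahler form, and $c_0:=n[\chi]\cdot\Omega^{n-1}/\Omega^n$.
Suppose that there is $\delta>0$ such that
$$\big(c_0\Omega^p-p[\chi]\cdot\Omega^{p-1}\big)\cdot V\ge(n-p)\delta\,\Omega^p\cdot V$$
for every subvariety $V$ of dimension $p\ge1$.
Then $\mathcal{J}_\chi$ is bounded below.
\end{theorem}

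Tian's invariant $\alpha(\Omega)$ is the supremum of the numbers $a>0$ for which the integrals $\int_Xe^{-a(\varphi-\sup\varphi)}\omega^n$ are bounded independently of $\varphi$.
The \textit{slope} of a subvariety $V$ of dimension $p\ge1$ is
$$s_\Omega(V):=p\,\frac{K_X\cdot\Omega^{p-1}\cdot V}{\Omega^p\cdot V}.$$
The average scalar curvature of a metric in $\Omega$ has the sign of $-s_\Omega(X)$.
The next criterion is the numerical form of the one in \cite{LSY15}; we include the short deduction.

\begin{proposition}\label{prop_criterion}
Let $\Omega$ be a K\"ahler class, and $C\ge0$ a number such that
\begin{enumerate}
\item $K_X+C\Omega$ is a K\"ahler class;
\item $s_\Omega(V)\le s_\Omega(X)+C$ for every subvariety $V$ of positive dimension; and
\item $\alpha(\Omega)>C$.
\end{enumerate}
Then the Mabuchi functional of $\Omega$ is coercive, and $\Omega$ contains a cscK metric.
\end{proposition}

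\begin{proof}
Choose $C<C'<a<\alpha(\Omega)$ and a K\"ahler form $\chi\in K_X+C'\Omega$.
Then $c_0=s_\Omega(X)+nC'$.
For $V$ of dimension $1\le p\le n-1$, condition (2) gives
$$\frac{(c_0\Omega^p-p[\chi]\cdot\Omega^{p-1})\cdot V}{\Omega^p\cdot V}=s_\Omega(X)-s_\Omega(V)+(n-p)C'\ge(n-p)(C'-C).$$
For $p=n$ both sides vanish.
So $\mathcal{J}_\chi$ is bounded below by Theorem \ref{thm_gchen}.
By Jensen's inequality,
$$\Ent(\varphi)\ge\frac a{\Omega^n}\int_X(\sup\varphi-\varphi)\,\omega_\varphi^n-O(1)\ge aI(\varphi)-O(1)\ge a\mathcal{J}_\omega(\varphi)-O(1).$$
Since $-\Ric\omega$ and $\chi-C'\omega$ are cohomologous, we conclude that
$$\mathcal{M}=\Ent+\mathcal{J}_\chi-C'\mathcal{J}_\omega+O(1)\ge(a-C')\mathcal{J}_\omega-O(1).$$
Now apply Theorem \ref{thm_cc}.
\end{proof}

\section{Lelong numbers of stable nef classes}\label{sec_lelong}
In this section we show that condition (3) of Proposition \ref{prop_criterion} holds near a stable class, for any fixed $C$.
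For a pseudo-effective class $\Omega\in H^{1,1}(X,\mathbb{R})$, let $\lambda(\Omega)$ be the supremum of the Lelong numbers of all closed positive currents in $\Omega$, over all points of $X$.

\begin{theorem}\label{thm_lelong}
If $L\in N^1(X)_{\mathbb{R}}$ is a stable nef class, then $\lambda(L)=0$.
\end{theorem}

\begin{proof}
Suppose that a closed positive current $T\in L$ has a non-zero Lelong number.
Take $Z$, $q$ and $\lambda$ as in Theorem \ref{thm_demailly}.
Then $Z$ is a proper subvariety of dimension $n-q$.
Put $k:=\nu(L|_Z)$, and let $A$ be ample.
A closed positive current has non-negative intersection with a product of nef classes, so
$$L^{q+k}\cdot A^{n-q-k}\ge\lambda^q\,L^k\cdot A^{n-q-k}\cdot Z>0.$$
Hence $\nu(L)\ge q+k$, and
$$\df_L(Z)=n-q-k\ge n-\nu(L)=\df_L(X).$$
This contradicts stability.
\end{proof}

\begin{corollary}\label{coro_alpha}
Let $L$ be a nef class with $\lambda(L)=0$, for instance a stable one.
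If K\"ahler classes $\Omega_j$ converge to $L$, then $\alpha(\Omega_j)\to\infty$.
\end{corollary}

\begin{proof}
The uniform version of Skoda's integrability theorem gives $\alpha(\Omega)\ge1/\lambda(\Omega)$ for every K\"ahler class $\Omega$ (cf.~\cite[Theorem 8.11]{GZ17}).
So it is enough to show that $\lambda(\Omega_j)\to0$.
Otherwise, along a subsequence, there are $c>0$, points $x_j$, and closed positive currents $T_j\in\Omega_j$ with Lelong number at least $c$ at $x_j$.
The masses of the $T_j$ are bounded, because their classes are.
So we may assume that $x_j\to x$ and that $T_j$ converges weakly to a closed positive current $T\in L$.
The Lelong number is upper semicontinuous jointly in the current and the point.
Thus $T$ has Lelong number at least $c$ at $x$, a contradiction.
\end{proof}

\section{A uniform bound for slopes}\label{sec_slope}
We turn to condition (2) of Proposition \ref{prop_criterion}.
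Let $H=K_X+t_0L$ be ample.
For a fixed $V$, the slope with respect to $L+\varepsilon H$ is $\df_L(V)/\varepsilon+O(1)$.
The difficulty is to bound the error term from above independently of $V$.
For this we prove that an upper bound on all defects implies a uniform positivity statement.

\begin{proposition}\label{prop_uniform}
Let $L\in N^1(X)_{\mathbb{R}}$ be nef, $A$ a very ample divisor, and $d\ge0$ an integer such that $\df_L(V)\le d$ for every subvariety $V\subseteq X$.
Then there is $c>0$ such that
\begin{equation}\label{eq_uniform}
L^{p-d}\cdot A^d\cdot V\ge c\,A^p\cdot V
\end{equation}
for every subvariety $V$ of dimension $p>d$.
\end{proposition}

\begin{proof}
We first isolate the inductive step.

\begin{claim}\label{claim_open}
Every subvariety $Z\subseteq X$ with $\dim Z>d$ has a non-empty open subset $Z^\circ$ such that (\ref{eq_uniform}) holds, with a constant depending only on $Z$, for all subvarieties $V\subseteq Z$ of dimension $p>d$ which meet $Z^\circ$.
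\end{claim}

Granting this, we apply it to $X$, then to the components of $X\setminus X^\circ$ of dimension greater than $d$, and so on.
Dimensions drop at each step, so only finitely many $Z$ occur, and the smallest of their constants works.

\par\medskip\noindent
\textbf{Proof of Claim \ref{claim_open}.}
Put $k:=\dim Z-d\ge1$.
Since $\df_L(Z)\le d$, we have $L^k\cdot A^d\cdot Z>0$.
Choose a rational number $0<e\le1$ with
$$L^k\cdot A^d\cdot Z>2ke\,L^{k-1}\cdot A^{d+1}\cdot Z.$$
Take an ample $\mathbb{Q}$-divisor $P$ so close to $L$ that $L+eA-P$ is ample and
\begin{equation}\label{eq_siu}
P^k\cdot A^d\cdot Z>2ke\,P^{k-1}\cdot A^{d+1}\cdot Z.
\end{equation}
Set $B:=P-2eA$.
Then $L-eA-B$ is ample.

Let $G:=|A|^d$.
For a subvariety $V\subseteq Z$, consider the incidence variety
$$I_V:=\{(x,A_1,\dots,A_d)\in V\times G\mid x\in A_1\cap\dots\cap A_d\}.$$
The projection $I_V\to V$ is a locally trivial bundle whose fibre is a product of projective spaces.
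So it is open, and $I_V$ is integral.
If $\dim V>d$, Bertini's theorem shows that the general fibre and the geometric generic fibre of $I_V\to G$ are integral, of dimension $\dim V-d$ and class $A^d\cdot V$.

By (\ref{eq_siu}) and Siu's criterion (cf.~\cite[Theorem 2.2.15]{Laz04}), $B$ is big on the geometric generic fibre of $I_Z\to G$.
By flat base change, some Cartier multiple $mB$ with $m>0$ has a non-zero section on the generic fibre.
It extends to a section $\sigma$ over the preimage in $I_Z$ of a non-empty open subset of $G$.
Let $U\subseteq I_Z$ be the non-empty open set where $\sigma$ is defined and does not vanish, and let $Z^\circ$ be its image in $Z$.

Suppose that $V$ meets $Z^\circ$ and has dimension $p>d$.
Since $I_V$ is the full preimage of $V$ in $I_Z$, the open set $U\cap I_V$ is non-empty, and hence dense in $I_V$.
So $\sigma$ does not vanish identically on a general fibre of $I_V\to G$, and $B$ is $\mathbb{Q}$-effective on that fibre.
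As $L$ and $A$ are nef, for $1\le i\le p-d$ we get
$$(L-eA)\cdot L^{i-1}\cdot A^{p-d-i}\cdot(A^d\cdot V)\ge B\cdot L^{i-1}\cdot A^{p-d-i}\cdot(A^d\cdot V)\ge0.$$
That is, $L^i\cdot A^{p-i}\cdot V\ge e\,L^{i-1}\cdot A^{p-i+1}\cdot V$.
Chaining these inequalities gives (\ref{eq_uniform}) with $c=e^n$.
\end{proof}

\begin{theorem}\label{thm_slope}
Let $L\in N^1(X)_{\mathbb{R}}$ be a semistable nef class, and $d:=\df_L(X)$.
Suppose that $H:=K_X+t_0L$ is ample for some $t_0\ge0$, and put $\Omega_\varepsilon:=L+\varepsilon H$.
Then there is a constant $C\ge0$ such that, for all $0<\varepsilon\le1$,
\begin{enumerate}
\item $K_X+C\Omega_\varepsilon$ is ample;
\item $s_{\Omega_\varepsilon}(V)\le s_{\Omega_\varepsilon}(X)+C$ for every subvariety $V$ of positive dimension; and
\item $s_{\Omega_\varepsilon}(X)\ge d/\varepsilon-nt_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $K_X=(1+t_0\varepsilon)H-t_0\Omega_\varepsilon$, so (1) holds for every $C\ge t_0$.
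For $V$ of dimension $p\ge1$, write
$$\Omega_\varepsilon^p\cdot V=\sum_{j=0}^pw_j,\qquad w_j:=\binom pj\varepsilon^j\,L^{p-j}\cdot H^j\cdot V\ge0,$$
and set
$$D_\varepsilon(V):=\frac{p\varepsilon\,H\cdot\Omega_\varepsilon^{p-1}\cdot V}{\Omega_\varepsilon^p\cdot V}=\frac{\sum_jjw_j}{\sum_jw_j}.$$
The formula for $K_X$ gives
\begin{equation}\label{eq_slope}
s_{\Omega_\varepsilon}(V)=\frac{1+t_0\varepsilon}{\varepsilon}\,D_\varepsilon(V)-pt_0.
\end{equation}
For $V=X$, we have $w_j=0$ whenever $j<d$.
So $D_\varepsilon(X)\ge d$, which proves (3).

We next find $C_1\ge0$, independent of $V$ and $\varepsilon$, with
\begin{equation}\label{eq_D}
D_\varepsilon(V)\le d+C_1\varepsilon.
\end{equation}
This is clear when $p\le d$, since $D_\varepsilon(V)\le p$.
Suppose that $p>d$.
Fix a very ample divisor $A$, and $b\ge1$ such that $bH-A$, $bA-H$ and $bA-L$ are nef.
By semistability, Proposition \ref{prop_uniform} applies, and it gives
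$$\sum_jw_j\ge w_d\ge cb^{-n}\varepsilon^d\,A^p\cdot V.$$
On the other hand,
$$\sum_j(j-d)w_j\le n\sum_{j>d}w_j\le n2^nb^n\varepsilon^{d+1}\,A^p\cdot V.$$
So (\ref{eq_D}) holds with $C_1:=n2^nb^{2n}/c$.

By (\ref{eq_slope}), (\ref{eq_D}) and $D_\varepsilon(X)\ge d$, we have
$$s_{\Omega_\varepsilon}(V)-s_{\Omega_\varepsilon}(X)\le(1+t_0)C_1+nt_0.$$
We take the right-hand side as $C$.
\end{proof}

\section{Proof of Proposition \ref{main_surface} and Theorems \ref{main_minimal} and \ref{main_stable}}\label{sec_proofs}
By Theorem \ref{thm_lelong}, the following statement contains Theorem \ref{main_stable}.

\begin{theorem}\label{thm_general}
Let $L\in N^1(X)_{\mathbb{R}}$ be a semistable nef class with $L^n=0$ and $\lambda(L)=0$.
Suppose that $K_X+t_0L$ is ample for some $t_0$.
Then for all $t\gg1$, the Mabuchi functional of $K_X+tL$ is coercive, and this class contains a K\"ahler metric of constant negative scalar curvature.
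\end{theorem}

\begin{proof}
Since $L$ is nef, we may assume that $t_0\ge0$.
Take $\Omega_\varepsilon$ and $C$ from Theorem \ref{thm_slope}.
The constant $C$ does not depend on $\varepsilon$, while $\alpha(\Omega_\varepsilon)\to\infty$ as $\varepsilon\to0$ by Corollary \ref{coro_alpha}.
So Proposition \ref{prop_criterion} applies to $\Omega_\varepsilon$ for all small $\varepsilon$.
Since $\df_L(X)\ge1$, the scalar curvature is negative for small $\varepsilon$, by Theorem \ref{thm_slope} (3).
Finally, $K_X+tL=\varepsilon^{-1}\Omega_\varepsilon$ for $\varepsilon=1/(t-t_0)$, and our conclusions are invariant under scaling.
\end{proof}

For classes of defect one, the ampleness hypothesis can be read off from a single intersection number.

\begin{lemma}\label{lem_defect_one}
Let $L\in N^1(X)_{\mathbb{R}}$ be ample on every proper subvariety but not on $X$.
\begin{enumerate}
\item If $K_X+t_1L$ is big for some $t_1$, then $K_X+tL$ is ample for $t\gg1$.
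\item $K_X\cdot L^{n-1}\ge0$.
\item If $K_X\cdot L^{n-1}>0$, then $K_X+tL$ is ample for $t\gg1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $n\ge2$, the class $L$ is strictly nef, and $L^n=0$ by Lemma \ref{lem_stable_basic}.

(1) Write $K_X+t_1L\equiv A+E$ with $A$ ample and $E$ effective.
Since $L$ is ample on each component of $E$, the class $E+uL$ is nef on these components for $u\gg1$.
It is also non-negative on curves outside the support of $E$.
So it is nef, and $K_X+(t_1+u)L$ is ample.

(2) Suppose that $K_X\cdot L^{n-1}<0$.
Fix an ample divisor $A$, and choose rational ample classes $P_j=L+\varepsilon_jA_j$ with $\varepsilon_j\downarrow0$ and $A_j\to A$.
Apply the theorem of Miyaoka and Mori (cf.~\cite[Theorem II.5.8]{Kol96}) to a general complete intersection curve of multiples of $P_j$.
For large $j$, it gives a rational curve $R_j$ with
$$L\cdot R_j+\varepsilon_jA_j\cdot R_j=P_j\cdot R_j\le\frac{2n\,P_j^n}{-K_X\cdot P_j^{n-1}}=O(\varepsilon_j).$$
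So $A\cdot R_j$ is bounded and $L\cdot R_j\to0$.
Curves of bounded degree lie in finitely many numerical classes.
Hence $L\cdot R_j=0$ for some $j$, a contradiction.

(3) Write $K_X=A_1-A_2$ with $A_1$ and $A_2$ ample, and put $P:=tL+A_1$.
Then
$$P^n-nP^{n-1}\cdot A_2=nt^{n-1}K_X\cdot L^{n-1}+O(t^{n-2}),$$
which is positive for $t\gg1$.
By Siu's criterion, $K_X+tL=P-A_2$ is big, and we apply (1).
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{main_minimal}}}]
The divisor $L$ is strictly nef, and it is stable by Lemma \ref{lem_stable_basic}.

\par\smallskip\noindent
\textbf{Case (1). Suppose that $K_X+tL$ is big for some $t$.}
By Lemma \ref{lem_defect_one}, this happens whenever $K_X\cdot L^{n-1}\neq0$, and it implies that $K_X+tL$ is ample for $t\gg1$.
So Theorem \ref{main_stable} applies.
The classes $(K_X+tL)/t$ tend to $L$.

\par\smallskip\noindent
\textbf{Case (2). Suppose that $K_X+tL$ is never big.}
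Conjecture \ref{conj_serrano} predicts that this case is empty, but we can treat it directly.
Since $L$ is a strictly nef $\mathbb{Q}$-divisor, the cone theorem gives $t_1>0$ with $K_X+t_1L$ nef (cf.~\cite[Lemma 1.1]{Ser95}).
Fix $t\ge t_1+1$ and put $M:=K_X+tL$.
Then $M$ and $M-L$ are nef, and $M^n=0$.
So $M$ is ample on every proper subvariety, and it is stable by Lemma \ref{lem_stable_basic}.

Let $A$ be ample, and $\Omega:=M+\varepsilon A$ with $\varepsilon>0$.
The classes
$$\Omega-K_X=tL+\varepsilon A\quad\text{and}\quad K_X+t\Omega=M+t(M-L)+t\varepsilon A$$
are ample.
Hence $s_\Omega(V)\le n$ for all $V$, and $s_\Omega(X)\ge-nt$.
So conditions (1) and (2) of Proposition \ref{prop_criterion} hold with $C=n(t+1)$.
Condition (3) holds for small $\varepsilon$, by Corollary \ref{coro_alpha} applied to $M$.
Thus $\Omega$ contains a cscK metric.
Taking first $t$ large and then $\varepsilon$ small makes $\Omega/t$ as close to $L$ as we wish.
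\end{proof}

\begin{proof}[Proof of Corollary \ref{coro_cover}]
Let $f:X\to Z$ be finite and surjective, and $L$ the given line bundle.
For a subvariety $V\subseteq X$, the pull-back $f^*L$ is ample on $V$ if and only if $L$ is ample on $f(V)$.
Also, $f(V)=Z$ only when $V=X$.
So Theorem \ref{main_minimal} applies to $f^*L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro_nu1}]
By Lemma \ref{lem_stable_basic} and Theorem \ref{main_stable}, we only need $K_X+tL$ to be ample for $t\gg1$.
If $K_X$ is not pseudo-effective, then $n\le3$, and this is proved in \cite{Ser95} and \cite[Theorem 0.4]{CCP08}.
Suppose that $K_X$ is pseudo-effective.
The main theorem of \cite{OAI26} says that if $M$ is a nef $\mathbb{Q}$-divisor with $K_X+M$ nef, then $K_X+M$ is numerically equivalent to a semi-ample $\mathbb{Q}$-divisor.
For large rational $t$, the divisor $K_X+tL$ is strictly nef by the cone theorem.
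Being numerically semi-ample, it is then ample.
\end{proof}

On a surface, the adjunction formula takes the place of Proposition \ref{prop_uniform}, and it allows us to leave the ray $K_X+tL$.

\begin{proof}[\textup{\textbf{Proof of Proposition \ref{main_surface}}}]
We may assume that $L$ is Cartier.
We have $L^2=0$, and $L$ is stable.
By \cite[Theorem 2.3]{Ser95}, $K_X+t_0L$ is ample for some $t_0>0$; in particular $K_X\cdot L>0$.
After scaling $A$, we may assume that $A\cdot L=K_X\cdot L$.
Put $N:=K_X-A$, so that $N\cdot L=0$.

\textbf{We claim that there is $c>0$ such that every irreducible curve $\Gamma$ satisfies}
\begin{equation}\label{eq_surface}
(N\cdot\Gamma)^2\le4c\,(L\cdot\Gamma)(A\cdot\Gamma).
\end{equation}
Below, the implied constants do not depend on $\Gamma$.
Since $A$ is K\"ahler, the numbers $1$, $L\cdot\Gamma$ and $K_X\cdot\Gamma$ are all $O(A\cdot\Gamma)$.
By the Hodge index theorem, the orthogonal complement of $L$ and $A$ in $H^{1,1}(X,\mathbb{R})$ is negative definite.
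Write $\Gamma=aL+bA+\Gamma'$ with $\Gamma'$ in this complement.
Then $b=(L\cdot\Gamma)/(L\cdot A)$, and
$$\Gamma^2=2b\,A\cdot\Gamma-b^2A^2+\Gamma'^2.$$
Adjunction gives $\Gamma^2\ge-K_X\cdot\Gamma-2$.
Since $L\cdot\Gamma\ge1$, it follows that
$$-\Gamma'^2\le2b\,A\cdot\Gamma+K_X\cdot\Gamma+2=O\big((L\cdot\Gamma)(A\cdot\Gamma)\big).$$
The same bound holds for $b^2$.
Now $N\cdot\Gamma=b\,N\cdot A+N\cdot\Gamma'$ and $(N\cdot\Gamma')^2=O(-\Gamma'^2)$, so (\ref{eq_surface}) follows.

Let $\Omega:=L+\varepsilon A$ with $0<\varepsilon\le1$.
By (\ref{eq_surface}), $N\cdot\Gamma\le\varepsilon^{-1}L\cdot\Gamma+c\varepsilon A\cdot\Gamma$.
Therefore
$$K_X\cdot\Gamma=A\cdot\Gamma+N\cdot\Gamma\le(\varepsilon^{-1}+c)\,\Omega\cdot\Gamma,$$
that is, $s_\Omega(\Gamma)\le\varepsilon^{-1}+c$.
On the other hand,
$$s_\Omega(X)=\frac{2(A\cdot L+\varepsilon K_X\cdot A)}{\varepsilon(2A\cdot L+\varepsilon A^2)}=\varepsilon^{-1}+O(1),$$
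and $K_X+t_0\Omega$ is K\"ahler.
So conditions (1) and (2) of Proposition \ref{prop_criterion} hold with a constant independent of $\varepsilon$.
Condition (3) holds for small $\varepsilon$ by Corollary \ref{coro_alpha}.
\end{proof}

\section{Further discussions, Proof of Theorem \ref{main_round}}\label{sec_last}
We first show that stable classes are very general on the part of the nef boundary considered in Theorem \ref{main_round}.

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{main_round}}}]
If $K_X\equiv0$, then $X$ has a Ricci-flat K\"ahler metric by Yau's theorem.
So assume that $K_X\not\equiv0$.
Let $\rho$ be the Picard number, $F(D):=D^n$, and $U$ the given open subset of the boundary.
Then $U$ is a topological manifold of dimension $\rho-1$.

Let $Q$ be a non-zero real polynomial of degree less than $n$.
Since $F$ is irreducible, $F$ and $Q$ are coprime.
Their common real zero set thus has dimension at most $\rho-2$, and so $\{Q=0\}\cap U$ is nowhere dense in $U$.

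This applies to the countably many polynomials $D^{\dim V}\cdot V$ with $0<\dim V<n$, which are positive on ample classes.
It also applies to $K_X\cdot D^{n-1}$.
Indeed, if this polynomial were zero, then $K_X\cdot A^{n-1}=K_X^2\cdot A^{n-2}=0$ for $A$ ample, and the Hodge index theorem would give $K_X\equiv0$.

By Baire's theorem, there is $L\in U$ at which none of these polynomials vanishes.
Then $L$ is nef with $L^n=0$, and all proper subvarieties have defect $0$.
So $L$ is ample on them, and it is stable by Lemma \ref{lem_stable_basic}.
Since $K_X\cdot L^{n-1}\neq0$, Lemma \ref{lem_defect_one} shows that $K_X+tL$ is ample for $t\gg1$.
Theorem \ref{main_stable} now applies.
\end{proof}

\begin{example}\label{ex_stable}
Divisors as in Theorem \ref{main_minimal} exist in every dimension $n\ge2$.
Subramanian \cite{Sub89} constructed them on projective bundles over curves of genus $\ge2$, generalising Mumford's example.
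They also exist on rational surfaces.
On the blow-up of $\mathbb{P}^2$ at $k^2\ge16$ very general points, with line class $H$ and exceptional curves $E_i$, the divisor $kH-\sum E_i$ is strictly nef of square zero by \cite{Nag59}.
By Corollary \ref{coro_cover}, every smooth finite cover of any of these varieties admits a cscK metric.
\end{example}

The next example shows that stability plays the same role here as it does for vector bundles.

\begin{example}\label{ex_semistable}
Let $W$ be Mumford's bundle on a curve $B$ of genus $\ge2$, and let
$$0\to W\to E\to W\to0$$
be a non-split extension.
Let $X:=\mathbb{P}(E)$ be the bundle of one-dimensional quotients, with tautological class $L$ and fibre $F$.
For a finite morphism $g:B'\to B$ from a smooth curve, a quotient line bundle of $g^*E$ receives a non-zero map from one of the two copies of $g^*W$, and so has positive degree.
Hence $L$ is strictly nef.
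Moreover, $L^4=0$, and $K_X+tL\equiv(t-4)L+(\deg K_B)F$ is ample for $t>4$.
Since $L$ is ample on the fibres, every subvariety has defect at most $1$, and $L$ is semistable.
It is not stable, because $\mathbb{P}(W)\subset X$ has defect $1$.

As $W$ is simple and the extension does not split, every endomorphism of $E$ preserves the subbundle $W$, and acts by one and the same scalar on it and on the quotient.
So $\operatorname{End}(E)\cong\mathbb{C}[x]/(x^2)$, and $\operatorname{Aut}^0(X)\cong\mathbb{G}_a$.
By the theorem of Matsushima and Lichnerowicz, $X$ has no cscK metric in any K\"ahler class.
\end{example}

\begin{remark}
Our condition is sufficient but not necessary.
If the extension in Example \ref{ex_semistable} is replaced by $W\oplus W$, then $L$ is still not stable, while $\mathbb{P}(W\oplus W)$ is a flat unitary bundle and has cscK metrics.
By Theorem \ref{thm_general}, the semistable non-big classes with $K_X+tL$ ample which remain to be understood are those with $\lambda(L)>0$.
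The proof of Theorem \ref{thm_lelong} attaches to each of them a proper subvariety $Z$, of some codimension $q$, with $\df_L(Z)=\df_L(X)$ and with a positive multiple of $[Z]$ dominated by $L^q$.
We do not know a polystability condition on these subvarieties which is equivalent to the existence of cscK metrics in $K_X+tL$.
\end{remark}

\end{document}
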